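\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\inn}{\operatorname{in}}

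\begin{document}

\title[Rees algebras of unit interval DFIs: a short proof]{Rees algebras of unit interval determinantal facet ideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Almousa, Lin, and Liske describing Gr\"obner bases for the presentation ideals of the Rees algebra and special fiber ring of a unit interval determinantal facet ideal. The key observation is that the least minor in a standard product is also the least generating minor whose diagonal divides the initial monomial of that product. The Gr\"obner bases, the SAGBI basis, and the fiber type property then follow together, for every diagonal order.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equations of the blow-up algebras of ideals generated by some of the maximal minors of a generic matrix. For an ideal $I$ generated in one degree in a polynomial ring $R$ over a field $\kk$, these algebras are the \emph{Rees algebra} $\cR(I)=R[It]$ and the \emph{special fiber ring} $\cF(I)=\cR(I)\otimes_R\kk$. The ideal is of \emph{fiber type} when the syzygies of $I$ and the equations of $\cF(I)$ account for all the equations of $\cR(I)$.

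The ideal of all maximal minors is of fiber type, and its Rees algebra is a normal Cohen--Macaulay domain; see Eisenbud and Huneke \cite{EiH} and Conca, Herzog, and Valla \cite{CHV}. An ideal generated by a subset of these minors is a \emph{determinantal facet ideal} (DFI) in the sense of Ene, Herzog, Hibi, and Mohammadi \cite{EHHM}. The \emph{unit interval} DFIs, due to Almousa and VandeBogert \cite{AV} and to Benedetti, Seccia, and Varbaro \cite{BSV}, are those obtained by taking all maximal minors of several blocks of consecutive columns. Almousa, Lin, and Liske \cite[Theorem 4.5]{ALL} proved that the Rees ideal of a unit interval DFI has a Gr\"obner basis of Koszul, Eagon--Northcott, and Pl\"ucker relations, so that these ideals are of fiber type. For matrices with two rows, related results appear in \cite{BH,ERT,Kumar}.

The hard step in \cite{ALL} is to show that a standard monomial is determined by its image in the Rees algebra of the initial ideal. There the factors are distributed among the maximal cliques, the number of factors in each clique is shown to be an invariant, and the factors are rebuilt row by row in a double induction. The result is transferred to the minors by the SAGBI criterion and a lifting theorem for Gr\"obner bases. Lin and Shen \cite{LS} later shortened the treatment of the special fiber ring by means of Hibi rings. For Rees algebras of ladder ideals they use the $\ell$-exchange property of Herzog, Hibi, and Vladoiu \cite{HHV}. That property forces linear syzygies, so it is not available for unit interval DFIs in general: the initial ideal $(x_{11}x_{22},x_{12}x_{23})$ of a path has no linear syzygy.

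We replace the hard step by Lemma \ref{lem:least}, which identifies the least factor of a standard monomial from its image. Its proof compares just two facets and does not decompose anything into maximal cliques. One application of the division algorithm then gives the Gr\"obner basis and the SAGBI basis together. We need neither the SAGBI criterion nor the lifting theorem, and the description of $\inn(J_\Delta)$ from \cite{AV}, which is an input to \cite{ALL}, becomes a consequence. The only outside result used for the main theorem is the classical straightening law for a product of two minors, which is needed already to write down the Pl\"ucker relations.

The three families of relations are those of \cite{ALL}, except that we need fewer Koszul relations. Proving a Gr\"obner basis statement through linear independence of standard monomials is the method of \cite{CHV,ALL}, and ordering monomials by their initial images is a standard device of SAGBI theory \cite[Chapter 11]{St}. Lemma \ref{lem:least} is close in spirit to the exchange argument of \cite{HHV}.

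Section \ref{sec:prelim} fixes notation. Section \ref{sec:initial} proves Lemma \ref{lem:least} and deduces the equations of the Rees algebra of the initial ideal. Section \ref{sec:rees} proves the main result, Theorem \ref{thm:main}, and its consequences for Koszulness, linear type, and singularities. Remark \ref{rem:compare} compares the statement with that of \cite{ALL}, where one displayed formula for the Pl\"ucker coefficients needs correcting.

\section{Preliminaries}\label{sec:prelim}

\subsection{Determinantal Facet Ideals}

Let $\kk$ be any field, let $X=(x_{ij})$ be a generic $m\times n$ matrix with $m\le n$, and let $R=\kk[X]$. For an $m$-subset $\ba=\{a_1<\dots<a_m\}$ of $\{1,\dots,n\}$, write $[\ba]$ for the minor on the columns $\ba$, and put $\xx_\ba=x_{1a_1}\cdots x_{ma_m}$. Fix a \emph{diagonal} monomial order $>$ on $R$, meaning that the initial term of every minor of $X$ is its main diagonal. The order used in \cite{ALL}, lexicographic with $x_{11}>x_{12}>\dots>x_{mn}$, is an example.

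\begin{definition}
Let $\Delta$ be a pure $(m-1)$-dimensional simplicial complex on $\{1,\dots,n\}$. Its \emph{determinantal facet ideal} is $J_\Delta=([\ba]\mid \ba\text{ a facet of }\Delta)$. A \emph{clique} is a set of at least $m$ vertices all of whose $m$-subsets are facets. The complex is \emph{unit interval} if each maximal clique is an interval $[u,v]=\{u,u+1,\dots,v\}$.
\end{definition}

From now on $\Delta$ is unit interval. Every facet lies in a maximal clique, so
\begin{equation}\label{U}\tag{U}
\text{if $\ba$ is a facet, every subset of $[a_1,a_m]$ of size at least $m$ is a clique.}
\end{equation}

The \emph{Pl\"ucker poset} consists of all $m$-subsets, with $\ba\le\bb$ if $a_i\le b_i$ for all $i$. The entrywise minimum and maximum of $\ba$ and $\bb$ are denoted by $\ba\wedge\bb$ and $\ba\vee\bb$.

\begin{thm}[Straightening law, {\cite[Theorem 4.3]{BV}}]\label{thm:str}
If $\ba$ and $\bb$ are incomparable, there is a unique expression
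\begin{equation}\label{eq:str}
[\ba][\bb]=\sum\lambda_{\be,\bg}\,[\be][\bg],\qquad 0\ne\lambda_{\be,\bg}\in\kk,
\end{equation}
as a sum over distinct pairs $\be\le\bg$. Each pair that occurs satisfies $\be\le\ba\wedge\bb$.
\end{thm}

Since \eqref{eq:str} is homogeneous in each column of $X$, the entries of $\be$ and $\bg$ together are those of $\ba$ and $\bb$ together, with multiplicity. Now $\be\le\ba$ says that $|\be\cap[1,q]|\ge|\ba\cap[1,q]|$ for all $q$. It is therefore equivalent to $\bb\le\bg$. Likewise $\be\le\bb$ is equivalent to $\ba\le\bg$. Hence every pair in \eqref{eq:str} satisfies
\begin{equation}\label{eq:support}
\be\cup\bg\subseteq\ba\cup\bb,\qquad \be\le\ba\wedge\bb,\qquad \ba\vee\bb\le\bg .
\end{equation}

\subsection{Rees Algebras}

Let $\TT$ be a set of variables $T_\ba$, one for each facet, and define the $R$-algebra map
\[
\phi\colon R[\TT]\to R[t],\qquad T_\ba\mapsto[\ba]\,t .
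\]
Its image is $\cR(J_\Delta)$. The generators of $J_\Delta$ have equal degrees, so $\phi(\kk[\TT])\cong\cF(J_\Delta)$. The \emph{presentation ideals} of these two algebras are $\cJ=\ker\phi$ and $\cK=\cJ\cap\kk[\TT]$. The elements of $\cJ$ that are linear forms in $\TT$ generate the presentation ideal $\cL$ of the symmetric algebra. We say that $J_\Delta$ is of \emph{linear type} if $\cJ=\cL$, and of \emph{fiber type} if $\cJ=\cL+\cK R[\TT]$.

\subsection{SAGBI Bases}

The \emph{initial algebra} $\inn(A)$ of a subalgebra $A$ of a polynomial ring is spanned by the initial monomials of the nonzero elements of $A$. A subset of $A$ is a \emph{SAGBI basis} if its initial monomials generate $\inn(A)$ as a $\kk$-algebra.

Extend $>$ to an order $>'$ on $R[t]$ by comparing exponents of $t$ first. Let $J^*_\Delta=(\xx_\ba\mid\ba\text{ a facet})$; Theorem \ref{thm:main} will show that this is $\inn_>(J_\Delta)$. Its Rees algebra is the image of the $R$-algebra map
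\[
\phi^*\colon R[\TT]\to R[t],\qquad T_\ba\mapsto\xx_\ba\,t .
\]
Initial monomials are multiplicative, so
\begin{equation}\label{eq:in}
\inn_{>'}(\phi(M))=\phi^*(M)\qquad\text{for every monomial }M\in R[\TT].
\end{equation}

\section{Rees algebras of initial ideals of unit interval DFIs}\label{sec:initial}

We first check that the indices in the Pl\"ucker relations stay inside $\Delta$; compare \cite[Lemmas 3.4 and 4.1]{ALL}.

\begin{lemma}\label{lem:facets}
If $\ba,\bb$ are facets and the $m$-subsets $\be,\bg$ satisfy \eqref{eq:support}, then $\be$ and $\bg$ are facets. In particular, $\ba\wedge\bb$ and $\ba\vee\bb$ are facets.
\end{lemma}

\begin{proof}
Choose $\bc\in\{\ba,\bb\}$ with the least first entry and $\bd\in\{\ba,\bb\}$ with the greatest last entry. By \eqref{eq:support}, $\be\subseteq[c_1,c_m]$ and $\bg\subseteq[d_1,d_m]$. Apply \eqref{U}.
\end{proof}

\begin{definition}\label{def:binomials}
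Let $\cG$ consist of the following binomials.
\begin{enumerate}
\item[(a)] For facets $\ba,\bb$ such that $a_i<b_i$ for all $i$ and $\ba\cup\bb$ is not a clique,
\begin{equation}\label{K0}
\underline{\xx_\ba T_\bb}-\xx_\bb T_\ba .
\end{equation}
\item[(b)] For a clique $\bc=\{c_1<\dots<c_{m+1}\}$ and $1\le i\le m$,
\begin{equation}\label{E0}
\underline{x_{ic_i}T_{\bc\setminus c_i}}-x_{ic_{i+1}}T_{\bc\setminus c_{i+1}} .
\end{equation}
\item[(c)] For incomparable facets $\ba,\bb$,
\begin{equation}\label{P0}
\underline{T_\ba T_\bb}-T_{\ba\wedge\bb}T_{\ba\vee\bb}.
\end{equation}
\end{enumerate}
A monomial of $R[\TT]$ is \emph{standard} if no underlined monomial divides it.
\end{definition}

All these binomials lie in $\ker\phi^*$. By (c), a standard monomial has the form $u\,T_{\ba^1}\cdots T_{\ba^k}$, where $u$ is a monomial of $R$ and $\ba^1\le\dots\le\ba^k$. The next lemma shows that $\ba^1$ is the least facet whose diagonal divides the image of this monomial.

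\begin{lemma}\label{lem:least}
Let $M=u\,T_{\ba^1}\cdots T_{\ba^k}$ be standard, with $k\ge1$ and $\ba^1\le\dots\le\ba^k$. If $\bb$ is a facet and $\xx_\bb$ divides $\phi^*(M)$, then $\ba^1\le\bb$.
\end{lemma}

\begin{proof}
Write $\ba=\ba^1$, and suppose that $P=\{i\mid b_i<a_i\}$ is nonempty. For $i\in P$ we have $b_i<a^j_i$ for all $j$. So $x_{ib_i}$ divides none of the $\xx_{\ba^j}$, and hence it divides $u$.

Let $p$ be the first element of the last block of consecutive integers in $P$. Either $p=1$ or $a_{p-1}\le b_{p-1}<b_p<a_p$. In both cases $b_p$ is the $p$-th entry of the $(m+1)$-set $\bc=\ba\cup\{b_p\}$. If $\bc$ were a clique, the divisor $x_{pb_p}T_\ba$ of $M$ would be underlined in \eqref{E0}. So $\bc$ is not a clique, and by \eqref{U} it lies in neither $[a_1,a_m]$ nor $[b_1,b_m]$.

From $\bc\not\subseteq[a_1,a_m]$ we get $p=1$. Then $\bc\subseteq[b_1,a_m]$, so $\bc\not\subseteq[b_1,b_m]$ gives $m\in P$. The last block of $P$ therefore runs from $1$ to $m$. Thus $b_i<a_i$ for all $i$, and $\xx_\bb$ divides $u$. Moreover $\ba\cup\bb$ is not a clique, since it contains $\bc$. The divisor $\xx_\bb T_\ba$ of $M$ is then underlined in \eqref{K0}, a contradiction.
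\end{proof}

\begin{prop}\label{prop:distinct}
Distinct standard monomials have distinct images under $\phi^*$.
\end{prop}

\begin{proof}
Let $M,N$ be standard with $\phi^*(M)=\phi^*(N)$. They have the same degree $k$ in $\TT$, and $M=N$ if $k=0$. If $k\ge1$, let $\ba$ and $\bb$ be the least facets occurring in $M$ and $N$. Both $\xx_\ba$ and $\xx_\bb$ divide the common image, so Lemma \ref{lem:least} gives $\ba\le\bb\le\ba$. The monomials $M/T_\ba$ and $N/T_\ba$ are standard and have equal images, and we conclude by induction on $k$.
\end{proof}

Order the variables of $R[\TT]$ from largest to smallest by listing first the $T_\ba$, in dictionary order of $\ba$, and then $x_{11},x_{12},\dots,x_{mn}$. Let $\succ$ be the resulting degree reverse lexicographic order, as in \cite[Definition 3.3]{ALL}. The least variables appearing in \eqref{K0}, \eqref{E0}, and \eqref{P0} are $x_{mb_m}$, $x_{ic_{i+1}}$, and $T_{\ba\vee\bb}$, and each appears only in the second term. Hence $\succ$ selects the underlined monomials.

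\begin{thm}[{\cite[Theorem 3.14]{ALL}}]\label{thm:initial}
With respect to $\succ$, the set $\cG$ is a Gr\"obner basis of the presentation ideal $\ker\phi^*$ of $\cR(J^*_\Delta)$. The binomials \eqref{P0} are a Gr\"obner basis of the presentation ideal $\ker\phi^*\cap\kk[\TT]$ of $\cF(J^*_\Delta)$. In particular, $J^*_\Delta$ is of fiber type.
\end{thm}

\begin{proof}
A remainder of $f\in\ker\phi^*$ on division by $\cG$ is a linear combination of standard monomials lying in $\ker\phi^*$. It is zero by Proposition \ref{prop:distinct}. If $f\in\kk[\TT]$, the division uses only \eqref{P0}. Finally, \eqref{K0} and \eqref{E0} are linear in $\TT$.
\end{proof}

\section{Rees algebras of unit interval determinantal facet ideals}\label{sec:rees}

Each binomial of $\cG$ has a counterpart among the relations of the minors.

\begin{definition}\label{def:relations}
With indices ranging as in Definition \ref{def:binomials}(a), (b), and (c), the \emph{Koszul}, \emph{Eagon--Northcott}, and \emph{Pl\"ucker relations} are, respectively,
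\begin{gather}
[\ba]\,T_\bb-[\bb]\,T_\ba,\label{K}\\
\sum_{j=1}^{m+1}(-1)^{i+j}x_{ic_j}T_{\bc\setminus c_j},\label{E}\\
T_\ba T_\bb-\sum\lambda_{\be,\bg}\,T_\be T_\bg .\label{P}
\end{gather}
The last sum is that of \eqref{eq:str}; its indices are facets by Lemma \ref{lem:facets}.
\end{definition}

These polynomials lie in $\cJ$. This is clear for \eqref{K} and \eqref{P}. For \eqref{E}, append a second copy of row $i$ to the columns $\bc$ of $X$, and expand the resulting zero determinant along that row.

Define a monomial order $\omega$ on $R[\TT]$ by declaring $M>_\omega N$ if $\phi^*(M)>'\phi^*(N)$, or if $\phi^*(M)=\phi^*(N)$ and $M\succ N$.

\begin{lemma}\label{lem:lead}
The initial monomials of \eqref{K}, \eqref{E}, and \eqref{P} with respect to $\omega$ are the underlined monomials of \eqref{K0}, \eqref{E0}, and \eqref{P0}.
\end{lemma}

\begin{proof}
Since $\succ$ selects the underlined monomials, it suffices to show that in each relation the terms with the largest image under $\phi^*$ form the corresponding binomial. For \eqref{K} this holds because $>$ is diagonal.

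The $j$-th monomial of \eqref{E} has image $w_jt$, where $w_j=x_{ic_j}\xx_{\bc\setminus c_j}$. For $1\le j\le m$,
\[
\frac{w_{j+1}}{w_j}=\frac{x_{jc_j}\,x_{ic_{j+1}}}{x_{ic_j}\,x_{jc_{j+1}}}.
\]
The diagonal of the $2$-minor on rows $i,j$ and columns $c_j,c_{j+1}$ is the numerator if $j<i$, and the denominator if $j>i$. Hence $w_1<\dots<w_i=w_{i+1}>\dots>w_{m+1}$, as required.

In \eqref{P}, the monomials $T_\be T_\bg$ are standard, so the products $\xx_\be\xx_\bg$ are distinct by Proposition \ref{prop:distinct}. The largest of them is thus the initial monomial of \eqref{eq:str}, namely $\xx_\ba\xx_\bb=\xx_{\ba\wedge\bb}\xx_{\ba\vee\bb}$, and it has coefficient $1$. By Proposition \ref{prop:distinct} again, it comes from the pair $(\be,\bg)=(\ba\wedge\bb,\ba\vee\bb)$.
\end{proof}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorems 4.3 and 4.5]{ALL}}]\label{thm:main}
Let $\Delta$ be a unit interval complex and let $>$ be any diagonal order.
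\begin{enumerate}
\item[(a)] With respect to $\omega$, the relations \eqref{K}, \eqref{E}, and \eqref{P} are a Gr\"obner basis of $\cJ$, and the relations \eqref{P} are a Gr\"obner basis of $\cK$. In particular, $J_\Delta$ is of fiber type.
\item[(b)] The variables $x_{ij}$ and the elements $[\ba]t$, for $\ba$ a facet, are a SAGBI basis of $\cR(J_\Delta)$ with respect to $>'$. The minors $[\ba]$ are a SAGBI basis, with respect to $>$, of the $\kk$-algebra they generate. Moreover, $\inn_>(J_\Delta^k)=(J^*_\Delta)^k$ for all $k\ge1$, so $\inn_{>'}(\cR(J_\Delta))=\cR(\inn_>(J_\Delta))$.
\end{enumerate}
\end{thm}

\begin{proof}
Divide $f\in R[\TT]$ by \eqref{K}, \eqref{E}, and \eqref{P}, and let $h$ be a remainder. Then $\phi(f)=\phi(h)$, and $h$ is a linear combination of standard monomials $M$ by Lemma \ref{lem:lead}. By \eqref{eq:in} and Proposition \ref{prop:distinct}, the polynomials $\phi(M)$ have distinct initial monomials. Therefore, if $h\neq0$, then
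\[
\phi(f)\ne0\qquad\text{and}\qquad\inn_{>'}(\phi(f))=\phi^*(M)\ \text{ for some monomial $M$ of $h$.}
\]
The first assertion shows that every $f\in\cJ$ has remainder zero, so the relations are a Gr\"obner basis of $\cJ$. The second shows that the initial monomial of every nonzero element of $\cR(J_\Delta)$ is a product of elements $x_{ij}$ and $\xx_\ba t$, which is the SAGBI property. Taking the part of degree $k$ in $t$ gives $\inn_>(J_\Delta^k)=(J_\Delta^*)^k$.

If $f\in\kk[\TT]$, the division uses only \eqref{P} and stays in $\kk[\TT]$. The same two assertions then give the Gr\"obner basis of $\cK$ and the SAGBI basis $\{[\ba]t\}$ of $\phi(\kk[\TT])$. The variable $t$ may be dropped because all the minors have degree $m$. Finally, \eqref{K} and \eqref{E} lie in $\cL$ and \eqref{P} lies in $\cK$, so $J_\Delta$ is of fiber type.
\end{proof}

\begin{remark}\label{rem:compare}
Our relations differ from those listed in \cite{ALL} in two respects.

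First, our Koszul relations are a subfamily of those in \cite[Definitions 3.5(a) and 4.4(a)]{ALL}. Indeed, if $\ba\le\bb$ and $\ba\cup\bb$ is not a clique, then every maximal clique containing $\bb$ begins after $a_1$. So it does not contain $\ba$, and it comes later than every maximal clique that does. A Gr\"obner basis remains one when more elements of the ideal are added, so our statements imply those of \cite{ALL}.

Second, \eqref{P} is the straightening relation used in the proof of \cite[Theorem 4.3]{ALL}. In \cite[Definition 4.4(c)]{ALL} its coefficients are displayed as signs of permutations, one for each admissible pair $(\be,\bg)$. They must be read as the coefficients of \eqref{eq:str}, since the displayed polynomial is not always a relation. For example,
\[
[146][235]=[135][246]-[125][346]-[123][456],
\]
and here the admissible pair $(124,356)$ has coefficient $0$.
\end{remark}

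The remaining results of \cite{ALL} follow by the usual arguments.

\begin{cor}[{\cite[Corollary 4.7]{ALL}}]
Let $\Delta$ be a unit interval complex.
\begin{enumerate}
\item[(i)] $\cF(J_\Delta)$ is Koszul.
\item[(ii)] If the vertices of $\Delta$ form a clique, then $\cR(J_\Delta)$ is Koszul.
\item[(iii)] For $m\ge2$, the ideal $J_\Delta$ is of linear type if and only if every clique has at most $m+1$ vertices.
\item[(iv)] $\cR(J_\Delta)$ and $\cF(J_\Delta)$ are normal Cohen--Macaulay domains. They have rational singularities in characteristic zero and are $F$-rational in positive characteristic.
\end{enumerate}
\end{cor}

\begin{proof}
A standard graded algebra whose presentation ideal has a quadratic Gr\"obner basis is Koszul \cite[Theorem 6.7]{EH}. This proves (i). It also proves (ii), since there are no relations \eqref{K} in that case.

For (iii), the minors are linearly independent forms of equal degree, so $\cL\subseteq(x_{ij})R[\TT]$ and $\cL\cap\kk[\TT]=0$. By Theorem \ref{thm:main}, $J_\Delta$ is therefore of linear type exactly when there are no relations \eqref{P}, that is, when any two facets are comparable. If $\bc=\{c_1<\dots<c_{m+2}\}$ is a clique, the facets $\bc\setminus\{c_2,c_3\}$ and $\bc\setminus\{c_1,c_4\}$ are incomparable. Conversely, suppose that all cliques have at most $m+1$ vertices. By \eqref{U}, every facet $\ba$ lies in $[a_1,a_1+m]$. If $a_1<b_1$, then $a_i\le a_1+i\le b_1+i-1\le b_i$ for all $i$. If $a_1=b_1$, then $\ba$ and $\bb$ are $m$-subsets of a common $(m+1)$-set, and so they are comparable.

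For (iv), a toric ring whose presentation ideal is homogeneous and has a squarefree initial ideal is normal \cite[Proposition 13.15]{St}. By Theorem \ref{thm:initial} this applies to $\cR(J^*_\Delta)$ and $\cF(J^*_\Delta)$, which are the initial algebras of $\cR(J_\Delta)$ and $\cF(J_\Delta)$ by Theorem \ref{thm:main}(b). A subalgebra of a polynomial ring whose initial algebra is finitely generated and normal has all the properties listed in (iv), by \cite[Corollary 2.3]{CHV}.
\end{proof}

\end{document}
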